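\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{lemma*}{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Ls}{\mathcal{L}_{\sigma}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pui}[2]{#1\{\!\{#2\}\!\}}

\title{A short proof of higher amalgamation over models in $\mathrm{ACFA}^{+}$}
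\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C60, Secondary 03C66, 12L12, 03C45}
\keywords{difference fields, additive character, higher amalgamation, trace, specialisation}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Ludwig on $\mathrm{ACFA}^{+}$, the theory of generic difference fields of characteristic $0$ whose fixed field carries an additive character. The first says that $n$-amalgamation holds for every $n$ over any base which, as a difference field, is a model of $\mathrm{ACFA}$. We obtain it by taking one trace and making one specialisation. The second says that $4$-amalgamation can fail over a base which has $3$-amalgamation. We obtain it by showing that $4$-amalgamation over $E$ forces every equation $\sigma(x)=ex+f$ with $e\neq0$ to have a solution in $E$.
\end{abstract}

\maketitle

\section{Introduction}

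The subject of this article is independent amalgamation in $\ACFA^{+}$, the model companion of the theory of difference fields of characteristic $0$ with an additive character $\Psi$ on the fixed field. The theory was suggested by Hrushovski \cite[Section 6.3]{HruAx}, in connection with his work on exponential sums over finite fields, and was developed by Ludwig in \cite{Lud25}. Without the character, Chatzidakis and Hrushovski proved $n$-amalgamation for all $n$ over all algebraically closed sets \cite[(1.9)]{CH}. With the character even the case $n=3$ can fail, as Hrushovski noticed. For the role of higher amalgamation in general, we refer to \cite{dPKM,HruGr}.

In \cite{Lud26} Ludwig proved that all obstructions disappear over a model, and that over other bases new ones appear at $n=4$. Our purpose is to give simpler proofs of both theorems.

\subsection*{Set-up and previous results}
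An algebraically closed difference field $E$ is \emph{$\sigma$-AS-closed} if the map $x\mapsto\sigma(x)-x$ is onto $E$. By \cite[Theorem 4.18]{Lud25} these are exactly the bases over which $\ACFA^{+}$ has $3$-amalgamation. This explains the statement of Theorem \ref{thmB}, but our proofs do not use it. Besides standard field theory, they rest on two facts which also underlie \cite{Lud26}: the description of $\ACFA^{+}$ as a model companion (Fact \ref{factcompanion}) and amalgamation in $\ACFA$ (Fact \ref{factacfa}). No result of \cite{Lud26} is used.

\subsection*{Presentation of results}
The main result is the following.

\begin{theoremintro}[{\cite[Theorem A]{Lud26}; see Theorem \ref{theoremmodels}}]\label{thmA}
Let $E$ be a substructure of a model of $\ACFA^{+}$ with $(E,\sigma)\models\ACFA$. Then $n$-amalgamation holds over $E$ for every $n$.
\end{theoremintro}

Ludwig's proof decomposes additive relations into antisymmetric systems, at first without regard to $\sigma$, and then corrects the terms so that they become fixed. The correction is governed by a hierarchy of conditions on torsors, called $n$-$\sigma$-AS-closedness, and several inductions are needed to verify these conditions and to apply them. We never leave the fixed fields, so there is nothing to correct. Characters can be glued one face at a time, and each gluing step is an instance of the following statement (Lemma \ref{lemmakey}).

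\begin{lemma*}
Let $B$ and $C$ be algebraically closed difference fields, independent over $E\models\ACFA$, and let $D_{1},\dots,D_{m}$ be algebraically closed difference fields between $E$ and $B$. Then
\[B\cap\sum_{i}\Fix\big((D_{i}C)^{\alg}\big)=\sum_{i}\Fix(D_{i}).\]
\end{lemma*}

To prove it, we apply the trace down to $BC$ and then specialise the elements of $C$ into $E$. Neither tool is new here. The trace is implicit in \cite[Lemma 4.12]{Lud25}, on solutions of $\sigma(x)-x=a$ in algebraic extensions. Specialisation into the base is the coheir argument of \cite[(1.9)]{CH}; see also \cite[Proposition 1.6]{dPKM} and the general transfer results of Schilling \cite{Sch}. The closest precedent is \cite[Lemma 4.5]{Lud26}, which combines the two in order to specialise a realised torsor. Our observation is that the trace, being additive, can be applied to all terms of a relation between fixed elements at once, after which the relation itself can be specialised.

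The second result goes in the other direction.

\begin{theoremintro}[{cf.\ \cite[Theorem B]{Lud26}; see Theorem \ref{theoremcounter}}]\label{thmB}
Every completion of $\ACFA^{+}$ has a model with a $\sigma$-AS-closed subset over which $4$-amalgamation fails.
\end{theoremintro}

Ludwig states this for some completion. We keep two of his ideas: pairing an equation twisted by $e$ with one twisted by $e^{-1}$, and building the base by a chain which avoids certain equations. Our amalgamation problem has the shape of the degenerate case in \cite[Lemma 5.1]{Lud26}. The simplification comes from taking the second equation to be homogeneous and working in Puiseux series. Then a single unsolvable equation $\sigma(x)=ex+f$ suffices, and the obstruction can be read off from one coefficient.

\subsection*{Structure of the article}
Section \ref{secprelim} contains the definitions and the facts we quote. Section \ref{seccriterion} reduces amalgamation to an identity between sums of fixed fields. In Section \ref{secmodels} we verify this identity over models, which proves Theorem \ref{thmA}. Theorem \ref{thmB} is proved in Section \ref{seccounter}. Section \ref{secremarks} contains two remarks, one of them on a question from \cite{Lud26} about multiplicative characters.

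\section{Preliminaries}\label{secprelim}

\begin{convention}
Fields have characteristic $0$. A difference field is a field with an automorphism $\sigma$, and $\Ls$ is the language of rings with a symbol for $\sigma$. We call a difference field \emph{closed} if it is algebraically closed as a field. We write $\Fix(A)$ for the fixed field of $A$ and $BC$ for the compositum of $B$ and $C$. For closed fields, \emph{independent} means algebraically independent. Recall that fields which are algebraically independent over an algebraically closed subfield are linearly disjoint over it \cite[VIII, \S4]{Lang}.
\end{convention}

A \emph{character} of an abelian group is a homomorphism to the circle group $S^{1}$. As $S^{1}$ is divisible, a character of a subgroup extends to the whole group. If characters of two subgroups $H$ and $H'$ agree on $H\cap H'$, then they have a common extension to $H+H'$.

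\subsection{The theory $\ACFA^{+}$}
The models of $\ACFA$ are the existentially closed difference fields \cite[(1.1)]{CH}. A \emph{difference field with character} is a difference field $A$ together with a character $\Psi$ of $(\Fix(A),+)$. We regard $\Psi$ as a continuous logic predicate which takes the value $0$ outside $\Fix(A)$.

\begin{fact}[\cite{Lud25}, in particular Theorem 3.19]\label{factcompanion}
Every difference field with character embeds in a model of $\ACFA^{+}$, and embeddings between models of $\ACFA^{+}$ are elementary. The $\Ls$-reduct of a model is a model of $\ACFA$, and algebraic closure and independence are those of the reduct. In particular, the algebraically closed sets are the closed difference subfields.
\end{fact}

The usual description of types follows.

\begin{lemma}\label{lemmatypes}
If two models $M_{1},M_{2}$ of $\ACFA^{+}$ have a common closed substructure $A$, then $M_{1}\equiv_{A}M_{2}$.
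\end{lemma}
\begin{proof}
The fraction field $K$ of $M_{1}\otimes_{A}M_{2}$ is a difference field in which $\Fix(M_{1})\cap\Fix(M_{2})=\Fix(A)$. So the two characters have a common extension to $\Fix(K)$. Embed $K$ in a model of $\ACFA^{+}$. This model is an elementary extension of both $M_{1}$ and $M_{2}$.
\end{proof}

Let $E$ be a closed subset of a model of $\ACFA^{+}$. By the above, every enumerated closed difference field with character extending $E$ determines a complete type over $E$, and two of them determine the same type exactly when they are isomorphic over $E$, respecting the enumerations.

\subsection{Independent amalgamation}
Let $\bn=\{1,\dots,n\}$. The next definition is the one used in \cite{Lud26}. It applies to $\ACFA$ and to $\ACFA^{+}$.

\begin{definition}
Let $E$ be a closed subset of a model. An \emph{$n$-amalgamation problem over $E$} is a family $(p_{w}(\bar x_{w}))_{w\subsetneq\bn}$ of complete types over $E$, with $\bar x_{v}\cap\bar x_{w}=\bar x_{v\cap w}$, such that:
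\begin{enumerate}
\item $p_{v}\subseteq p_{w}$ whenever $v\subseteq w$;
\item if $\bar a_{w}\models p_{w}$ and $u,v\subseteq w$, then the subtuples $\bar a_{u}$ and $\bar a_{v}$ are independent over $\bar a_{u\cap v}$;
\item if $\bar a_{w}\models p_{w}$, then $\bar a_{w}$ enumerates $\mathrm{acl}(E,\bar a_{\{i\}}:i\in w)$.
\end{enumerate}
A \emph{solution} is a type $p_{\bn}$ such that (1)--(3) hold for all $w\subseteq\bn$. We say that \emph{$n$-amalgamation holds over $E$} if for all $m\leq n$ every $m$-amalgamation problem over $E$ has a solution.
\end{definition}

\begin{fact}[{\cite[(1.9)]{CH}; see also \cite[Section 5]{Sch}}]\label{factacfa}
In $\ACFA$, $n$-amalgamation holds over every closed set, for every $n$.
\end{fact}

\begin{notation}
Let $A_{1},\dots,A_{n}$ be closed subfields of a closed difference field which contain $E$ and are independent over $E$. For $w\subseteq\bn$ let $A_{w}$ be the algebraic closure of the compositum of $E$ and the $A_{i}$ with $i\in w$. We call $(A_{w})_{w\subseteq\bn}$ an \emph{independent $n$-system over $E$}, and we put
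\[F_{i}=\Fix(A_{\bn\setminus\{i\}}),\qquad F_{i,k}=\Fix(A_{\bn\setminus\{i,k\}}).\]
\end{notation}

\section{A criterion for gluing characters}\label{seccriterion}

The following takes the place of the criterion in \cite[Section 3]{Lud26}. It concerns one face at a time and asks for no compatibility between decompositions on different faces.

\begin{lemma}\label{lemmacriterion}
Let $E$ be a closed subset of a model of $\ACFA^{+}$. Suppose that every independent $n$-system over $E$ satisfies
\begin{equation}\label{eqcriterion}
F_{k}\cap(F_{1}+\dots+F_{k-1})=F_{1,k}+\dots+F_{k-1,k}\qquad(2\leq k\leq n).
\end{equation}
Then every $n$-amalgamation problem over $E$ has a solution.
\end{lemma}
\begin{proof}
Let $(p_{w})_{w\subsetneq\bn}$ be such a problem. By Fact \ref{factacfa} its $\Ls$-reduct has a solution, and a realisation of this solution is an independent $n$-system $(A_{w})$. The type $p_{\bn\setminus\{i\}}$ prescribes a character $\Psi_{i}$ of $F_{i}$. Both $\Psi_{i}$ and $\Psi_{k}$ restrict on $F_{i,k}$ to the character prescribed by $p_{\bn\setminus\{i,k\}}$.

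Suppose that $\Psi_{1},\dots,\Psi_{k-1}$ have a common extension $\chi$ to $F_{1}+\dots+F_{k-1}$. Then $\chi$ agrees with $\Psi_{k}$ on each $F_{i,k}$ with $i<k$, hence on $F_{k}\cap(F_{1}+\dots+F_{k-1})$ by \eqref{eqcriterion}. So $\chi$ and $\Psi_{k}$ have a common extension to $F_{1}+\dots+F_{k}$. By induction all the $\Psi_{i}$ extend to a single character, which we extend further to $\Fix(A_{\bn})$. By Lemma \ref{lemmatypes}, the type determined by $A_{\bn}$ with this character contains every $p_{w}$, so it is a solution.
\end{proof}

\section{Amalgamation over models}\label{secmodels}

\begin{lemma}\label{lemmakey}
Let $E\models\ACFA$. Inside a closed difference field, let $B,C\supseteq E$ be closed subfields which are independent over $E$, and let $D_{1},\dots,D_{m}$ be closed subfields with $E\subseteq D_{i}\subseteq B$. Then
\[B\cap\sum_{i=1}^{m}\Fix\big((D_{i}C)^{\alg}\big)=\sum_{i=1}^{m}\Fix(D_{i}).\]
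\end{lemma}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $b=a_{1}+\dots+a_{m}$ with $b\in B$ and $a_{i}\in\Fix((D_{i}C)^{\alg})$.

\smallskip\noindent\textit{Step 1: Take the trace.}
Let $\mu_{i}$ be the minimal polynomial of $a_{i}$ over $D_{i}C$. Since $\sigma$ preserves $D_{i}C$ and fixes $a_{i}$, it fixes the coefficients of $\mu_{i}$. The fields $B$ and $(D_{i}C)^{\alg}$ are independent, hence linearly disjoint, over $D_{i}$. Therefore $BC$ and $(D_{i}C)^{\alg}$ are linearly disjoint over $D_{i}C$, and $\mu_{i}$ is also the minimal polynomial of $a_{i}$ over $BC$.

Let $L=BC(a_{1},\dots,a_{m})$, let $N=[L:BC]$, and put $b_{i}=\frac1N\mathrm{Tr}_{L/BC}(a_{i})$. This is a rational multiple of a coefficient of $\mu_{i}$. As the trace is additive and $b\in BC$, we get
\[b=b_{1}+\dots+b_{m}\qquad\text{with }b_{i}\in\Fix(D_{i}C).\]

\noindent\textit{Step 2: Specialise.}
Write $b_{i}=r_{i}(\bar c)$, where $\bar c$ is a finite tuple from $C$ and $r_{i}=P_{i}/Q_{i}$ with $P_{i},Q_{i}\in D_{i}[\bar X]$ and $Q_{i}(\bar c)\neq0$. Then $\bar c$ satisfies
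\begin{equation}\label{eqspecialise}
\bigwedge_{i}\Big(Q_{i}(\bar x)\neq0\ \wedge\ \sigma(r_{i}(\bar x))=r_{i}(\bar x)\Big)\ \wedge\ b=\sum_{i}r_{i}(\bar x).
\end{equation}
After clearing denominators, this is a finite conjunction of conditions $R(\bar x,\sigma\bar x)=0$ and $R(\bar x,\sigma\bar x)\neq0$, with $R$ a polynomial over $B$. Write each $R$ as $\sum_{j}\beta_{j}R_{j}$, where the $R_{j}$ are polynomials over $E$ and the $\beta_{j}\in B$ are linearly independent over $E$, hence over $C$. For $\bar x$ in $C$, we have $R(\bar x,\sigma\bar x)=0$ if and only if $R_{j}(\bar x,\sigma\bar x)=0$ for all $j$. Thus, for tuples from $C$, condition \eqref{eqspecialise} is equivalent to a quantifier-free $\Ls$-formula over $E$. Since $E$ is existentially closed in $C$, some tuple $\bar e$ from $E$ satisfies \eqref{eqspecialise}. Then $r_{i}(\bar e)\in\Fix(D_{i})$ and $b=\sum_{i}r_{i}(\bar e)$.
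\end{proof}

\begin{theorem}\label{theoremmodels}
Let $E$ be a substructure of a model of $\ACFA^{+}$ with $(E,\sigma)\models\ACFA$. Then $n$-amalgamation holds over $E$ for every $n$.
\end{theorem}
\begin{proof}
Given an independent $n$-system over $E$ and $2\leq k\leq n$, apply Lemma \ref{lemmakey} to $B=A_{\bn\setminus\{k\}}$, $C=A_{k}$ and $D_{i}=A_{\bn\setminus\{i,k\}}$ for $i<k$. Since $(D_{i}C)^{\alg}=A_{\bn\setminus\{i\}}$, we obtain \eqref{eqcriterion}. Hence Lemma \ref{lemmacriterion} applies for every $n$.
\end{proof}

\section{Failure of 4-amalgamation}\label{seccounter}

For an algebraically closed field $K$ we write $\pui{K}{t}=\bigcup_{m\geq1}K((t^{1/m}))$ for the field of Puiseux series. It is algebraically closed \cite[IV, \S2, Proposition 8]{Serre}. The \emph{leading term} of a non-zero series is its term of least exponent.

\begin{proposition}\label{propobstruction}
Let $E$ be a closed subset of a model of $\ACFA^{+}$, and let $e,f\in E$ with $e\neq0$. If $\sigma(x)=ex+f$ has no solution in $E$, then $4$-amalgamation fails over $E$.
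\end{proposition}
\begin{proof}
Let $x_{1},x_{2},x_{3}$ be algebraically independent over $E$, and extend $\sigma$ to $L=E(x_{1},x_{2},x_{3})^{\alg}$ so that $\sigma(x_{i})=ex_{i}+f$. Choose a homomorphism $q\mapsto e^{q}$ from $\Q$ to $E^{\times}$ with $e^{1}=e$, and extend $\sigma$ to $\pui{L}{y}$ by
\[\sigma\Big(\sum c_{q}y^{q}\Big)=\sum\sigma(c_{q})e^{-q}y^{q}.\]
The subfields $A_{i}=E(x_{i})^{\alg}$ for $i\leq3$ and $A_{4}=E(y)^{\alg}$ generate an independent $4$-system $(A_{w})$. For $i,j\leq 3$ the element $u_{ij}=(x_{i}-x_{j})y$ is fixed by $\sigma$. We claim that
\[u_{12}\notin V:=\Fix(A_{12})+\Fix(A_{14})+\Fix(A_{24}).\]
Suppose that $u_{12}=g+g_{1}+g_{2}$ with $g\in\Fix(A_{12})\subseteq L$ and $g_{i}\in\Fix(A_{i4})$. As $\pui{A_{i}}{y}$ is algebraically closed, it contains $A_{i4}$. So the coefficient $c_{i}$ of $y$ in $g_{i}$ lies in $A_{i}$, and $\sigma(c_{i})=ec_{i}$ because $g_{i}$ is fixed. Comparing coefficients of $y$ gives $x_{1}-x_{2}=c_{1}+c_{2}$. Then $x_{1}-c_{1}=x_{2}+c_{2}$ lies in $A_{1}\cap A_{2}=E$ and solves $\sigma(x)=ex+f$. This contradiction proves the claim.

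Choose a $\Q$-linear map $\ell\colon\Fix(A_{124})\to\Q$ with $\ell(V)=0$ and $\ell(u_{12})=1$, and a character $\chi$ of $\Fix(A_{1234})$ extending $\Psi|_{\Fix(E)}$. Equip $A_{124}$ with the character $z\mapsto\chi(z)\exp(\pi\sqrt{-1}\,\ell(z))$, and every other $A_{w}$ with $w\subsetneq\mathbf{4}$ with the restriction of $\chi$. These characters are compatible since $\ell(V)=0$, so the resulting types form a $4$-amalgamation problem over $E$. In a realisation of a solution we would have $u_{12}+u_{23}+u_{31}=0$, and yet
\[\Psi(u_{12})\Psi(u_{23})\Psi(u_{31})=-\chi(u_{12})\chi(u_{23})\chi(u_{31})=-1.\qedhere\]
\end{proof}

It remains to find a $\sigma$-AS-closed field in which one such equation has no solution. Our starting field imitates Chevalley's example of an Artin--Schreier equation with no solution in Puiseux series \cite{Chev}.

\begin{lemma}\label{lemmabase}
Let $\sigma$ be an automorphism of $k=\Q^{\alg}$. There are a $\sigma$-AS-closed extension $E$ of $(k,\sigma)$ and an element $f\in E$ such that $\sigma(x)=2x+f$ has no solution in $E$.
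\end{lemma}
\begin{proof}
Let $K_{0}=\pui{k}{t}$ with $\sigma(\sum c_{q}t^{q})=\sum\sigma(c_{q})t^{2q}$, and let $f=t^{-1}$. Call a closed extension $K$ of $K_{0}$ \emph{good} if $\sigma(x)-2x\notin\{0,f\}$ for all $x\in K^{\times}$.

\smallskip\noindent\textit{Step 1: $K_{0}$ is good.}
Every $\sigma$-orbit in $k$ is finite. If $\sigma(x)=2x$ with $x\neq0$, then the leading coefficient $c$ of $x$ satisfies $\sigma(c)=2c$ and has an infinite orbit, which is impossible. Next, define an additive map $\lambda\colon K_{0}\to k$ by
\[\lambda\Big(\sum c_{q}t^{q}\Big)=\sum_{j\in\mathbb{Z}}2^{j}c_{-2^{j}}.\]
The sum is finite, as a Puiseux series has only finitely many terms of negative exponent. We have $\lambda(\sigma x)=2\sigma(\lambda(x))$ and $\lambda(f)=1$. So $\sigma(x)-2x=f$ would give $\sigma(\lambda(x))=\lambda(x)+\frac12$, again an infinite orbit.

\smallskip\noindent\textit{Step 2: If $K$ is good and $a\in K$, then $\sigma(x)-x=a$ has a solution in a good extension of $K$.}
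Extend $\sigma$ to $\pui{K}{s}$ by
\[\sigma\Big(\sum c_{q}s^{q}\Big)=\sum\sigma(c_{q})s^{q}(1+as)^{-q},\]
using the binomial series. This is an automorphism, since the substitution $s^{q}\mapsto s^{q}(1+as)^{-q}$ is inverted by the same substitution with $-a$. It satisfies $\sigma(s^{-1})-s^{-1}=a$. If $x\neq0$ has leading term $cs^{q}$, then $\sigma(c)-2c\notin\{0,f\}$. Hence $\sigma(x)-2x$ has leading term $(\sigma(c)-2c)s^{q}$, and so it is neither $0$ nor $f$.

\smallskip
The union of a chain of good fields is good. Applying Step 2 along a well-ordering of $K_{j}$, we find a good $K_{j+1}\supseteq K_{j}$ in which $\sigma(x)-x=a$ has a solution for every $a\in K_{j}$. Take $E=\bigcup_{j<\omega}K_{j}$.
\end{proof}

\begin{theorem}\label{theoremcounter}
Every completion of $\ACFA^{+}$ has a model with a $\sigma$-AS-closed subset over which $4$-amalgamation fails.
\end{theorem}
\begin{proof}
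Let $k$ be the field of algebraic numbers in a model of the completion, and let $E$ and $f$ be given by Lemma \ref{lemmabase}. Extend $\Psi$ from $\Fix(k)$ to $\Fix(E)$ and embed $E$ in a model of $\ACFA^{+}$. By Lemma \ref{lemmatypes} this is a model of the given completion. Now apply Proposition \ref{propobstruction} with $e=2$.
\end{proof}

\section{Remarks}\label{secremarks}

\subsection{Other bases}
Lemma \ref{lemmakey} uses only that $E$ is closed and is existentially closed in $C$. So an amalgamation problem over a closed set $E$ has a solution as soon as $E$ is existentially closed, as a difference field, in each vertex $A_{k}$. In the opposite direction, Proposition \ref{propobstruction} gives a necessary condition for $4$-amalgamation over $E$. We do not claim that it is sufficient. For a criterion valid over arbitrary bases, the conditions on torsors in \cite[Sections 4 and 6.1]{Lud26} are still needed.

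\subsection{Multiplicative characters}
In \cite[Section 6.3]{Lud26} Ludwig asks about higher amalgamation when the fixed field carries a multiplicative character, and points out that his main lemma may have no multiplicative counterpart. Lemma \ref{lemmakey} does have one.

\begin{proposition}
Under the hypotheses of Lemma \ref{lemmakey},
\[B\cap\prod_{i=1}^{m}\Fix\big((D_{i}C)^{\alg}\big)^{\times}=\prod_{i=1}^{m}\Fix(D_{i})^{\times}.\]
\end{proposition}
\begin{proof}
Let $b=a_{1}\cdots a_{m}$ belong to the left-hand side. In Step 1 of the proof of Lemma \ref{lemmakey}, replace the trace by the norm from $L$ to $BC$. The norm of $a_{i}$ is, up to sign, a power of the constant coefficient of $\mu_{i}$, so $b^{N}\in\prod_{i}\Fix(D_{i}C)^{\times}$. Step 2, with a product in place of the sum, gives $b^{N}=d_{1}\cdots d_{m}$ with $d_{i}\in\Fix(D_{i})^{\times}$.

Choose $N$-th roots $\delta_{i}\in D_{i}$ of the $d_{i}$ so that $b=\delta_{1}\cdots\delta_{m}$. The elements $\zeta_{i}=\sigma(\delta_{i})/\delta_{i}$ are roots of unity, hence lie in $E$, and their product is $1$ because $b$ is fixed. As $E\models\ACFA$, for $i<m$ there is $\varepsilon_{i}\in E^{\times}$ with $\sigma(\varepsilon_{i})=\zeta_{i}\varepsilon_{i}$. Then $\varepsilon_{m}=(\varepsilon_{1}\cdots\varepsilon_{m-1})^{-1}$ satisfies $\sigma(\varepsilon_{m})=\zeta_{m}\varepsilon_{m}$. So $b=\prod_{i}\delta_{i}/\varepsilon_{i}$ with $\delta_{i}/\varepsilon_{i}\in\Fix(D_{i})^{\times}$. The other inclusion is clear.
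\end{proof}

By the induction in Lemma \ref{lemmacriterion}, in an independent $n$-system over a model of $\ACFA$, characters of the groups $F_{i}^{\times}$ which agree on the $F_{i,k}^{\times}$ extend to a character of $\Fix(A_{\bn})^{\times}$. Thus Theorem \ref{thmA} carries over to the theories $\ACFA^{\times}$ and $\ACFA^{+,\times}$ proposed by Ludwig, provided that they satisfy the analogue of Fact \ref{factcompanion}. We do not develop these theories here.

\begin{thebibliography}{99}

\bibitem{CH}
Z.~Chatzidakis and E.~Hrushovski.
\newblock Model theory of difference fields.
\newblock {\em Trans. Amer. Math. Soc.}, 351(8):2997--3071, 1999.

\bibitem{Chev}
C.~Chevalley.
\newblock {\em Introduction to the Theory of Algebraic Functions of One Variable}.
\newblock American Mathematical Society, 1951.

\bibitem{dPKM}
T.~de~Piro, B.~Kim, and J.~Millar.
\newblock Constructing the hyperdefinable group from the group configuration.
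\newblock {\em J. Math. Log.}, 6(2):121--139, 2006.

\bibitem{HruGr}
E.~Hrushovski.
\newblock Groupoids, imaginaries and internal covers.
\newblock {\em Turkish J. Math.}, 36(2):173--198, 2012.

\bibitem{HruAx}
E.~Hrushovski.
\newblock Ax's theorem with an additive character.
\newblock {\em EMS Surv. Math. Sci.}, 8:179--216, 2021.

\bibitem{Lang}
S.~Lang.
\newblock {\em Algebra}.
\newblock Revised third edition, Springer, 2002.

\bibitem{Lud25}
S.~M. Ludwig.
\newblock Model theory of difference fields with an additive character on the fixed field.
\newblock Preprint, 2025. Results are numbered as quoted in \cite{Lud26}.

\bibitem{Lud26}
S.~M. Ludwig.
\newblock Higher amalgamation in $\mathrm{ACFA}^{+}$.
\newblock arXiv:2601.05096, 2026.

\bibitem{Sch}
B.~Schilling.
\newblock Transfer of generalized amalgamation in simple theories.
\newblock arXiv:2603.01871, 2026.

\bibitem{Serre}
J.-P. Serre.
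\newblock {\em Local Fields}.
\newblock Springer, 1979.

\end{thebibliography}

\end{document}
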